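\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark} \newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}
\newtheorem{ej}[thm]{Example}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\FM}{FM}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\newcommand{\XX}{\mathrm{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
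\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\eps}{\varepsilon}

\title{Multiplicative Higgs bundles, involutions and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gallego and Garc\'ia-Prada divided the fixed locus of the involution $(E,\varphi)\mapsto(\theta(E),\theta(\varphi)^{-1})$ on multiplicative Higgs bundles into Lagrangian pieces, and conjectured the mirror of the pieces given by $(G,\theta)$-Higgs bundles. We compute generic Hitchin fibres of the pieces and their Fourier--Mukai duals. For simply-laced self-dual groups this proves the conjecture on generic fibres, by the usual Fourier--Mukai equivalence when the fibres are smooth and by an abelianized transform otherwise. For simply-laced simply-connected groups we treat every piece. The additional pieces are dual to twisted multiplicative Higgs bundles.
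\end{abstract}
\maketitle

\section{Introduction}
\subsection{Multiplicative Higgs bundles}
Let $G$ be a connected complex reductive group, $X$ a smooth projective curve of genus $g_X$ and $D\subset X$ a finite set. A \emph{multiplicative $G$-Higgs bundle} consists of a $G$-bundle $E$ on $X$ and an automorphism $\varphi$ of its restriction to $X\setminus D$. It has \emph{type} $\lambda=(\lambda_x)_{x\in D}$ if, in a local coordinate $z$ at $x$, the field $\varphi$ lies in $G(\CC[[z]])z^{\lambda_x}G(\CC[[z]])$. The multiplicative Hitchin map sends $(E,\varphi)$ to its \emph{characteristic}, the induced rational map $X\dashrightarrow G\git G$.

Hurtubise and Markman \cite{HuM} showed that this map is an integrable system when $X$ is elliptic. Its geometry in any genus has been developed in connection with the trace formula \cite{FN,Wang}. Elliott and Pestun \cite{EP} predicted a Langlands duality for these systems. Gallego \cite{Ga} has established the duality of their generic fibres, building on the work of Donagi and Pantev \cite{DP}. A simply-laced group is paired with its Langlands dual $\check G$. The other groups are paired with \emph{twisted} multiplicative Higgs bundles, whose Higgs field takes values in a non-neutral component of a group.

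\subsection{Involutions and duality}
Let $\theta$ be an involution of $G$ and put $H=G^\theta$. The connected components of $S^\theta=\{g\in G:\theta(g)=g^{-1}\}$ are the varieties $M=\{gs\theta(g)^{-1}:g\in G\}$, for $s\in S^\theta$. A \emph{$(G,\theta,s)$-pair} is an $H$-bundle $E$ with a section of $E(M)$ over $X\setminus D$, where $H$ acts by conjugation. For $s=1$ it is called a \emph{multiplicative $(G,\theta)$-Higgs bundle}. The multiplicative $G$-Higgs bundles obtained from $(G,\theta,s)$-pairs form what we call a \emph{piece}.

Gallego and Garc\'ia-Prada \cite[Theorems 4.6 and 4.12, Corollary 4.11]{GGP} proved that, among simple pairs, the fixed locus of
\[
\iota_-:(E,\varphi)\longmapsto(\theta(E),\theta(\varphi)^{-1})
\]
is the union of the pieces attached to the involutions in the outer class of $\theta$. They also proved that it is Lagrangian when $X$ is Calabi--Yau. They conjectured \cite[Conjecture 1.1]{GGP} that, for $G$ self-dual, the piece with $s=1$ supports a brane dual to the multiplicative Higgs bundles for the dual group $\check G_{G/G^\theta}\subset\check G$. The other pieces have no counterpart for ordinary Higgs bundles, and no dual was proposed for them.

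In this paper we determine how the pieces sit in the Hitchin fibration, and we compute their duals. We assume that $G$ is simply-laced and carries a \emph{polarization}. By this we mean a nondegenerate integral symmetric form on the cocharacter lattice, invariant under the Weyl group and $\theta$, with $(\alpha^\vee,\cdot)=\alpha$ for each root $\alpha$. It defines a central isogeny $\kappa:G\to\check G$, which relates the two Hitchin bases. Every simply-connected simply-laced group has a polarization. We call $G$ \emph{self-dual} if $\kappa$ is an isomorphism, as it is for $\GL_n$, $\SO_{2n}$ and $E_8$. Two points of a Hitchin fibre are said to be in the same \emph{stratum} if they are isomorphic \'etale locally on $X$.

\begin{thm}\label{main}
Let $G$ be simply-laced and polarized, and suppose that $G$ is simply-connected or that $s=1$. There is a connected reductive subgroup $\check G_M\subset\check G$ and an element $\check s\in\check G$ normalizing it, equal to $\check G_{G/G^\theta}$ and $1$ when $s=1$, with the following properties. Let $b$ be a generic characteristic of type $\lambda$ for the piece, in the sense of Definition \ref{generic}.
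\begin{enumerate}
\item There is a $(G,\theta,s)$-pair of type $\lambda$ with characteristic $b$.
\item The fibre $\check\MM_b$ of $\check G_M$-bundles with Higgs field in $\check G_M\check s$ is nonempty. A Beilinson $1$-motive $\check\PP$ maps onto a union of its connected components by an \'etale morphism. For $s=1$ this morphism is an isomorphism $\check\PP\cong\check\MM_b$.
\item Each stratum $\Ss$ of the Hitchin fibre of $G$ that meets the piece has a smooth morphism $\ab:\Ss\to\check\PP^\vee$. The piece meets $\Ss$ exactly in $\ab^{-1}(\Xi)$, for a finite set $\Xi$ of $2$-torsion points.
\item Let $\mathcal V$ be the sum of the line bundles on $\check\PP$ defined by $\Xi$. The Fourier--Mukai transform to $\Ss$ of the restriction of $\mathcal V$ to any connected component is a shifted line bundle on $\ab^{-1}(\Xi)$.
\end{enumerate}
If $\lambda$ is ample, generic characteristics are dense in the Hitchin base of the piece.
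\end{thm}

For $s=1$ this gives the conjecture on generic fibres, for all involutions of self-dual simply-laced groups (Theorem \ref{conjthm}). Its literal analogue for $F_4$ is false (Remark \ref{F4}). For $s\ne1$ the element $\check s$ can act on $\check G_M$ by an outer automorphism. For instance, one piece for $E_8$ is dual to twisted multiplicative $E_6$-Higgs bundles (Table \ref{tab}).

The word ``transform'' needs a comment. Suppose that $s=1$ and that $\theta$ is quasisplit, with no factor of type $\mathfrak{su}(n,n+1)$. We show that the whole fibres of $G$ and $\check G$ over $b$ are then dual, and that the transform in (4) is their usual Fourier--Mukai equivalence. In general the piece lies over the singular fibres, where we know of no published equivalence in this generality. There we use the pullback of the Poincar\'e bundle along $\ab$ as kernel, and we do not compare it with a conjectural equivalence on the whole fibre. Our statements are fibrewise, and we do not treat framed moduli spaces on affine curves.

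For ordinary Higgs bundles the analogous conjecture is due to Baraglia and Schaposnik \cite{BS}. Hitchin \cite{Hi} examined $\mathrm U(n,n)$, and Branco \cite{Br} examined several real forms with nonreduced spectral curves. Hameister, Luo and Morrissey \cite{HLM} formulated a refinement for tempered spherical varieties without roots of type $N$ and checked it in examples, using the regular quotient of \cite{HM}. We use Beilinson $1$-motives as they do. The map $\ab$ is close to the abelianization of Fr\"uh \cite{Fr}, who describes abelianized fibres of ordinary Hitchin systems up to isogeny. We need the exact group scheme, since it is what singles out the root datum of $\check G_M$.

\subsection{Outline of the paper}
Section \ref{groups} contains the group theory. We attach an affine root system to $M$, construct from it the group $G_M$ in Proposition \ref{GM}, and find normal forms for formal loops.

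Section \ref{hitchin} concerns the Hitchin map of a piece. We describe its base, prove in Theorem \ref{surj} that every generic characteristic is attained, and describe the fibres in Theorem \ref{fibres}.

Section \ref{duality} identifies the dual fibres, completes the proof of Theorem \ref{main} and specializes it to the conjecture. Appendix \ref{appendix} proves the duality for tori that we use.

\subsection{Some notations}
We write $\XX^*$ and $\XX_*$ for characters and cocharacters, $W$ for the Weyl group and $Q^\vee$ for the coroot lattice of $G$. A superscript $-\theta$ denotes anti-invariants. We put $\OO=\CC[[z]]$, $F=\CC((z))$ and $K=\CC(X)$, and write $F_x$ for the completion of $K$ at $x$. The fields $F$ and $K$ have dimension at most one, so the theorems of Steinberg and Springer apply \cite[III.2.3--2.4]{Se1}:
\begin{itemize}
\item[$(*)$] Every homogeneous space of a linear algebraic group $\sH$ receives an equivariant map from a torsor, and $H^1(\sH)\to H^1(\sH/\sH^0)$ is bijective.
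\end{itemize}
A morphism between the generic fibres of smooth affine $\OO$-schemes extends over $\OO$ if it preserves $\OO$-points \cite[1.7]{BrT}. We use this without further mention.

\section{Anti-fixed components, affine roots and loops}\label{groups}
\subsection{Cartan cosets}
Fix a component $M$ of $S^\theta$. For $a\in M$ semisimple, $G_a=Z_G(a)^0$ is reductive and $\theta$-stable. By the Jordan decomposition, each point of $M$ has the form $a\exp Y$ with $Y\in\g_a^{-\theta}$ nilpotent. The map
\begin{equation}\label{slice}
H\times\g_a^{-\theta}\longrightarrow M,\qquad (h,Y)\longmapsto ha\exp(Y)h^{-1}
\end{equation}
is a submersion at such a point $(1,Y)$. The $H$-orbits in the intersection of $M$ with a conjugacy class are open in that intersection, so semisimple $H$-orbits are closed. Both facts follow from the corresponding submersions for $G$ by passing to fixed loci.

The next proposition is a form of the theory of Matsuki and Helminck--Schwarz \cite{Mat,HS}, which extends that of Richardson \cite{Ri}.

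\begin{prop}\label{cartan}
There are a $\theta$-stable maximal torus $T$, with $\theta$-split part $A$, and a coset $\Ab\subset M\cap T$ of $A$, such that $L=Z_G(\Ab)$ satisfies $\fl^{-\theta}=\fa$. The group $\Gamma=N_H(\Ab)/Z_H(\Ab)$ acts on $\Ab$ through elements of $W$, and $\Ab/\Gamma\cong M\git H$.
\end{prop}
\begin{proof}
Choose a semisimple $a\in M$ with $\dim G_a$ minimal, and a Cartan subspace $\fa\subset\g_a^{-\theta}$. For small $y\in\fa$, the centralizer of $a\exp y$ in $\g$ is that of $y$ in $\g_a$. By minimality $\fa$ is central in $\g_a$, so $\fa=\g_a^{-\theta}$. Hence the derived group of $G_a$ lies in $H$. Let $T$ be any maximal torus of $G_a$, and put $\Ab=a\exp\fa$. An element of $N_H(\Ab)$ can be modified by that derived group so as to normalize $T$.

The map $\Ab/\Gamma\to M\git H$ is finite, because $T\to G\git G$ is, and it is dominant by \eqref{slice}. It is generically injective, because a general $a'\in\Ab$ determines $\Ab=a'\exp(\g_{a'}^{-\theta})$. Its target is normal, so it is an isomorphism.
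\end{proof}

We choose the base point $s$ of $M$ to be of finite order in $\Ab$, and put $\theta_s=\Int_s\circ\theta$. If $1\in M$ we take $s=1$, and $\Ab=A$ is a maximal $\theta$-split torus. We put $L_A=Z_G(A)$. A root $\alpha$ is \emph{real} if $\theta\alpha=-\alpha$.

\begin{lemma}\label{lattice}
The lattice $(Q^\vee)^{-\theta}$ is generated by the real coroots and $(1-\theta)Q^\vee$.
\end{lemma}
\begin{proof}
Order the roots by a regular vector close to a general vector of $\ft_\RR^\theta$. The real roots then form a standard Levi subsystem, with longest element $w$, and $\theta$ permutes the other positive roots. So $w\theta$ permutes the simple roots. The quotient of $Q^\vee$ by the real coroots is therefore a permutation module for $\theta$. Its anti-invariants are the image of $1-\theta$.
\end{proof}

\subsection{The affine root system}\label{affroots}
An \emph{affine root} is a nonconstant function on $\Ab$ which is the restriction of a root. Let $\Sigma$ be the set of affine roots whose square is not an affine root. For $a\in\Ab$, the space $\fa$ is a Cartan subspace of $(\g_a,\theta)$. Its restricted roots correspond to the affine roots with value $1$ at $a$.

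Let $\beta\in\Sigma$, and let $a$ be a point at which $\beta^{\pm1}$ are the only elements of $\Sigma$ with value $1$. Then $\g_a$ is the sum of an ideal contained in $\fl$ and an ideal $\fm$, which corresponds to a simple real Lie algebra of real rank one. Since $G$ is simply-laced, Cartan's classification leaves two cases.
\begin{itemize}
\item[(U)] $(\fm,\fm^\theta)=(\mathfrak{sl}_n,\mathfrak{gl}_{n-1})$ with $n\ge2$. Here $\beta$ is the restriction of the real root $\alpha=\eps_1-\eps_2$, and $\theta$ exchanges $\eps_1$ and $\eps_2$. We put $\sigma_\beta=\alpha$ and $h_\beta=\alpha^\vee$.
\item[(O)] $(\fm,\fm^\theta)=(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1})$ with $n\ge2$. Here $\beta$ is the restriction of $\alpha=\eps_1+\eps_2$, and $\theta$ changes the sign of $\eps_1$. We put $\sigma_\beta=\alpha-\theta\alpha=2\eps_1$ and $h_\beta=\alpha^\vee-\theta\alpha^\vee$.
\end{itemize}
In both cases there is an $\mathfrak{sl}_2$-triple $(e,h_\beta,f)$ with $e\in\g_\alpha+\g_{-\theta\alpha}$ and $f=-\theta e$. The element $\exp\frac\pi2(e-f)\in H$ induces on $\Ab$ the reflection
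\[
s_\beta(a')=a'\,h_\beta(\beta(a'))^{-1}.
\]

Regard $\fa$ as the universal cover of $\Ab$, through $y\mapsto s\exp(2\pi iy)$. The affine functions $\phi$ with $e^{2\pi i\phi}\in\Sigma$ are permuted by their reflections and have integral Cartan numbers. So they form a reduced affine root system $\Sigma_\aff$ on $\fa_\RR$ modulo the centre of $\g$, in the sense of \cite{Mac}. Let $W_\aff$ be its Weyl group.

\begin{lemma}\label{cover}
Locally in the analytic topology, $M\to\Ab/\Gamma$ lifts to $\fa/W_\aff$. If $G$ is simply-connected, then $\fa/W_\aff=\Ab/\Gamma$.
\end{lemma}
\begin{proof}
By \eqref{slice}, the map factors locally through the Chevalley map $\g_a^{-\theta}\to\fa/W_a$ for some $a\in\Ab$. Here the little Weyl group $W_a$ is generated by reflections of $W_\aff$. This gives the lifts.

Let $\Omega$ be the group of all lifts of elements of $\Gamma$ to $\fa$, modulo $W_\aff$. Then $\fa/W_\aff\to\Ab/\Gamma$ is a connected $\Omega$-covering over a dense Zariski open set. The local lifts therefore form an $H$-equivariant $\Omega$-covering of $M$. If $G$ is simply-connected, then $H$ and $G^{\theta_s}$ are connected \cite[8.1]{St}, so $M\cong G/G^{\theta_s}$ is simply-connected. There is then a global $H$-invariant lift. Its restriction to $\Ab$ gives a section of $\fa/W_\aff\to\Ab/\Gamma$, and so $\Omega=1$.
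\end{proof}

\emph{From now on, $G$ is simply-connected or $s=1$.} In both cases $L$ is connected and $\Gamma$ is generated by the $s_\beta$. In the first case this follows from \cite[8.1]{St} and Lemma \ref{cover}. In the second, $L=L_A$ and $\Gamma$ is the little Weyl group.

Let $N=(L^\theta)^0=[L,L](T^\theta)^0$ and $\bar A=L/N$. Then $\XX^*(\bar A)=\XX^*(T)^{-\theta}$. The dual torus of $\bar A$ is thus $\check A=\kappa(A)\subset\check T$.

\subsection{The group attached to a component}
\begin{prop}\label{GM}
There is a connected reductive subgroup $G_M\subset G$, normalized by $\Ab$, such that $Z_{G_M}(\Ab)=A$ and the nonconstant weights of $\Ab$ on $\g_M$ are the elements of $\Sigma$, each with multiplicity one. For $s=1$ it can be chosen with $\kappa(G_M)=\check G_{G/G^\theta}$.
\end{prop}
\begin{proof}
Suppose first that $s=1$. As in \cite{GGP}, we regard $\check G_{G/G^\theta}$ as a subgroup of $\check G$. It is Nadler's group \cite{Na}, the image of the homomorphism of Knop and Schalke \cite{KS}. Its maximal torus is $\check A$ and its Weyl group is $\Gamma$. Its simple coroots are the primitive vectors of the root lattice of $G$ on the rays of the simple restricted roots. The $\sigma_\beta$ have squared length $2$ or $4$, so they are these primitive vectors. The corresponding roots are $\alpha^\vee|_{\check A}$, and $\alpha^\vee\circ\kappa=\alpha$. So we can take $G_M=\kappa^{-1}(\check G_{G/G^\theta})^0$.

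Now let $G$ be simply-connected. Let $\phi_j$ be the simple roots of $\Sigma_\aff$ for some alcove, and $(e_j,h_j,f_j)$ their triples. For $j\ne k$ the function $\phi_j-\phi_k$ changes sign on the alcove. Its exponential is therefore not a weight of $\Ab$ on $\g$, and $[e_j,f_k]=0$. The Serre relations follow from the representation theory of $\mathfrak{sl}_2$. We obtain a homomorphism to $\g$ from the derived Kac--Moody algebra with real roots $\Sigma_\aff$ \cite[Theorem 9.11]{Kac}. It kills the centre, whose image lies in $\fa$ and is annihilated by all roots.

The irreducible components give commuting subalgebras, so we may treat them one at a time. We then have an $\Ab$-equivariant map
\[
\mathfrak L=\bigoplus_{n\in\ZZ}t^n\mathfrak s_n\longrightarrow\g,
\]
where $\mathfrak L$ is the loop algebra of a simple Lie algebra $\mathfrak s$ with a diagram automorphism of order $r$ \cite[Theorems 7.4 and 8.3]{Kac}. Multiplication by $t^r$ shifts the roots by the least period of $\Sigma_\aff$. Since $1$ is a period, the least one is $1/d$ for an integer $d$. Put $q=t^{rd}$.

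The kernel is $P\mathfrak L$ for a nonzero Laurent polynomial $P$ in $t^r$ \cite[Lemma 8.6]{Kac}. It is stable under $\Ab$, which rescales $t^r$ by $e^{2\pi i/d}$, so we can take $P\in\CC[q]$. The unit $q$ has an $rd$-th root $\rho$ in the Artinian ring $\CC[q^{\pm1}]/(P)$. The rule $t^nx\mapsto\rho^{-n}t^nx$ defines a nonzero equivariant homomorphism
\[
\mathfrak L/(q-1)\mathfrak L\longrightarrow\mathfrak L/P\mathfrak L\subset\g.
\]
Its source is a sum of $d$ copies of $\mathfrak s$ permuted transitively by $\Ab$, so it is injective. Let $\g_M$ be the sum of the images over all components. The real root spaces give each weight in $\Sigma$ once. An imaginary root space of degree $n$ has the constant weight $e^{2\pi in/rd}$. Hence the invariants of $\Ab$ in $\g_M$ are $\fa$.

It remains to see that a general $a\in\Ab$ has connected centralizer in $G_M$. Let $\tau$ be the automorphism that it induces on the simply-connected cover of $G_M$. By \cite[8.1]{St}, the fixed group of $\tau$ is a torus covering $A$. By Lemma \ref{lattice} and the list (U), (O), the lattice $\XX_*(A)$ is generated by the $h_\beta$. These come from subalgebras $\mathfrak{sl}_2\subset\g_M$, so they lift to the cover. The fixed torus therefore maps isomorphically onto $A$. Thus $1-\tau$ is injective, and hence bijective, on the finite kernel of the cover. Every fixed point in $G_M$ then lifts to a fixed point, and so lies in $A$.
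\end{proof}

For $s=1$, the group $G_M$ is the split subgroup of Borel and Tits \cite[7.2]{BT}. In general we put $\check G_M=\kappa(G_M)$ and $\check s=\kappa(s)$. For $a$ as in Section \ref{affroots}, the group $Z_{G_M}(a)^0$ has maximal torus $A$, roots $\beta^{\pm1}$ and coroots $\pm h_\beta$. So every element of $\Gamma$ is induced by an element of $G_M$. Moreover $Z_{G_M}(A)$ is a torus, since $s$ acts on its derived algebra without nonzero invariants.

\begin{ej}
Let $A$ be a maximal $\theta$-split torus and $s\in T^\theta$ an element of order two. Then $\Ab=sA$, and $\Sigma$ is read off from the eigenvalues of $s$ on the restricted root spaces. Table \ref{tab} lists some cases. In the last three, $s$ is a noncentral involution of $[L_A,L_A]=\mathrm{Spin}_8$. It has both eigenvalues $\pm1$ on each restricted root space of dimension $8$, and it acts trivially on those of dimension $1$.

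\begin{table}[ht]
\caption{Some pieces with $s\neq1$. Here $c,c'>0$, with $2\mid c'$ in the first row and $4\mid c'$ in the second.}\label{tab}
\begin{tabular}{@{}ccccc@{}}
\toprule
$G$ & Real form of $\theta$ & $s$ & $\g_M$ & Outer class of $s$\\ \midrule
$\SL_n$ & $\mathfrak{su}(l,n-l)$ & $\diag(1_{2l},1_c,-1_{c'})$ & $\mathfrak{sp}_{2l}$ & trivial\\
$\mathrm{Spin}_{2n}$ & $\mathfrak{so}(l,2n-l)$ & a lift of the same & $\mathfrak{so}_{2l+2}$ & order two\\
$E_6$ & $\mathfrak e_{6(-26)}$ & in $\mathrm{Spin}_8$ & $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ & swaps the factors\\
$E_7$ & $\mathfrak e_{7(-25)}$ & in $\mathrm{Spin}_8$ & $\mathfrak{sl}_6$ & order two\\
$E_8$ & $\mathfrak e_{8(-24)}$ & in $\mathrm{Spin}_8$ & $\mathfrak e_6$ & order two\\ \bottomrule
\end{tabular}
\end{table}
\end{ej}

\subsection{Formal loops}\label{loops}
The conjugacy statements for $G$ and $G_M$ in this section also hold, with the same proofs, for their images under $\kappa$.

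\begin{lemma}\label{jordan}
Let $\sH$ be $G$, $H$ or $G_M$. Suppose that $\varphi\in G(\OO)$ is $\sH(\bar F)$-conjugate to $a\exp y$, where $a\in\Ab$ and $y\in\fa(\bar F)$ vanishes at $z=0$. Then $\varphi$ is $\sH(\OO)$-conjugate to $a\exp Y$, with $Y\in\g_a(\OO)$ conjugate to $y$ under $Z_\sH(a)^0(\bar F)$.
\end{lemma}
\begin{proof}
Take a faithful representation. By Hensel's lemma, it splits over $\OO$ according to the eigenvalues of $\varphi(0)$. Let $\varphi'$ act on each summand by the corresponding constant. Then $\varphi'$ is integral and $\sH(\bar F)$-conjugate to $a$. The $\sH$-orbit of $a$ is closed and its orbit map is smooth, so after conjugating by $\sH(\OO)$ we have $\varphi'=a$. Now $Y=\log(a^{-1}\varphi)$ is integral and $Z_\sH(a)(\bar F)$-conjugate to $y$. A constant conjugation reduces to the neutral component.
\end{proof}

\begin{lemma}\label{rankone}
In the notation of Section \ref{affroots}, let $u=\sqrt z$ and let $Y\in\fm(\OO)$ be conjugate over $\bar F$ to $uh_\beta$. Then $Y$ is $G_a(\OO)$-conjugate to $Y_0=e+zf$ or, in case \textup{(U)} with $n\ge3$, possibly to $Y_1=E_{12}+zE_{21}+E_{23}$ instead.
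\end{lemma}
\begin{proof}
The group $G_a(\OO)$ surjects onto the $\OO$-points of the adjoint group of $\fm$, so we may work in $\GL_n$ or $\SO_{2n}$.

In case (U), $Y$ makes $\OO^n$ a torsion-free module over the node $R=\OO[t]/(t(t^2-z))$. Such a module is a sum of copies of $R$, $R/(t)$ and $R/(t^2-z)$. Ours has rank one on the branch $t^2=z$, which leaves the two stated possibilities.

In case (O), $Y$ is a decomposable element of $\wedge^2\OO^{2n}$ with $\operatorname{tr}Y^2=8z$. So $Y(0)\neq0$, and $Y=v_1\wedge v_2$ for a basis of a direct summand, with Gram determinant $-4z$. The Gram matrix is nonzero modulo $z$. After a change of basis of determinant one it becomes $\diag(1,-4z)$. By Witt's theorem over the local ring $\OO$, any two such pairs are related by an isometry. We can take it in $\SO_{2n}(\OO)$, because the orthogonal complement of the pair contains a unit vector.
\end{proof}

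We turn to the singular points. Order the roots by a regular vector close to a general vector of $\fa_\RR$. By the loop parametrization of $M\cong G/G^{\theta_s}$ \cite[\S2.10]{GGP}, every element of $M(F)$ has the form $gz^{\lambda'}s\theta(g)^{-1}$. Here $g\in G(\OO)$ and $\lambda'$ is a cocharacter of a maximal $\theta_s$-split torus. We call an anti-dominant $\lambda\in\XX_*(T)$ \emph{admissible} if it is conjugate to such a $\lambda'$. A piece is empty unless its type is admissible, so we only consider admissible types. Put
\[
\bar\lambda=\tfrac12(\lambda-\theta\lambda).
\]
For $s=1$ we have $\bar\lambda=\lambda$.

Fix a dominant character $\chi$ of $\bar A$ that lies in the root lattice and is orthogonal only to the coroots of $L_A$. The other weights of the irreducible representation $V_\chi$ differ from $\chi$ on $A$. Let $\Ab^\circ\subset\Ab$ be the dense open set where none of them takes the same value as $\chi$, and no affine root takes the value $1$. Part (2) below is a Hodge--Newton decomposition, as in \cite{KV}.

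\begin{lemma}\label{poles}
Let $\lambda$ be admissible, $\gamma_0\in\Ab(\OO)$ and $\gamma=z^{\bar\lambda}\gamma_0$.
\begin{enumerate}
\item Some element of $M(F)\cap G(\OO)z^\lambda G(\OO)$ is $H(\bar F)$-conjugate to $\gamma$. The translation by $\exp(2\pi i\bar\lambda)$ belongs to $\Gamma$.
\item Let $\gamma_0(0)\in\Ab^\circ$ and let $\sH$ be $G$ or $G_M$. If $g\in\sH(\bar F)$ and $g\gamma g^{-1}\in G(\OO)z^\lambda G(\OO)$, then $g\in\sH(\OO)\,Z_\sH(A)(\bar F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a maximal $\theta_s$-split torus containing $A$, and order its roots by a vector close to the one chosen in $\fa_\RR$. The anti-dominant cocharacter $\lambda'$ of this torus that corresponds to $\lambda$ is then $L_A$-conjugate to $\lambda$. So $\eta=\lambda'-\bar\lambda$ is orthogonal to $\fa$.

The roots of $L_A$ are $\theta$-invariant, so they take the values $\pm1$ at $s$. Thus $\theta$ and $\theta_s$ commute on $\fl_A$. Their common $(-1)$-eigenspace there is $\fl^{-\theta}=\fa$. Hence $\theta\eta=\eta$ and $\mathrm{Ad}_s\eta=-\eta$. The required element is
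\[
z^{\lambda'}\gamma_0=z^{\eta/2}\gamma z^{-\eta/2}.
\]
It is defined over $F$, so the Galois conjugate $\exp(2\pi i\bar\lambda)\gamma$ lies in the $\Gamma$-orbit of $\gamma$. As $\gamma_0$ is arbitrary, the second claim follows.

(2) The operator $z^{-\langle\chi,\lambda\rangle}g\gamma g^{-1}$ on $V_\chi$ is integral. Its eigenvalue $\chi(\gamma_0)$ is simple modulo $z$, so the corresponding projector is integral. This projector is the conjugate by $g$ of the projector onto the highest weight line. The $G$-orbit of the latter is $G/L_A$, the variety of pairs of opposite parabolic subgroups, and it is closed in $\operatorname{End}V_\chi$. So $gL_A\in(G/L_A)(\OO)$. Finally, $\sH/Z_\sH(A)$ is closed in $G/L_A$, as one sees from the adjoint orbits of a general element of $\fa$. An $\OO$-point of it lifts to $\sH(\OO)$.
\end{proof}

\section{The Hitchin map of a piece}\label{hitchin}
\subsection{The base and its generic points}
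The characteristic of a $(G,\theta,s)$-pair is a point $b\in(\Ab/\Gamma)(K)$. We describe it by a $\Gamma$-cover $\pi:\tilde X\to X$ of smooth projective curves and an equivariant rational map $\gamma:\tilde X\dashrightarrow\Ab$.

\begin{defn}\label{generic}
The point $b$ is \emph{generic of type $\lambda$} if the following hold.
\begin{enumerate}
\item No function $\beta(\gamma)$, for $\beta\in\Sigma$, is constant on a component of $\tilde X$.
\item If $\pi(p)\notin D$, then $\gamma$ is regular at $p$ and at most one pair $\beta^{\pm1}\in\Sigma$ equals $1$ at $\gamma(p)$. If there is none, $\pi$ is unramified at $p$. If there is one, the stabilizer of $p$ is $\{1,s_\beta\}$ and $\beta(\gamma)-1$ has a simple zero at $p$.
\item At some point over each $x\in D$ we have $\gamma=z^{\bar\lambda_x}\gamma_0$, with $\gamma_0\in\Ab(\OO)$ and $\gamma_0(0)\in\Ab^\circ$.
\end{enumerate}
\end{defn}

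We call the ramified points in (2) \emph{wall points}. At a wall point there are coordinates $u$ on $\tilde X$ and $z=u^2$ on $X$ in which
\begin{equation}\label{wall}
\gamma=a\exp(y_0+uh_\beta),\qquad y_0\in z\fa(\OO)\text{ central in }\g_a.
\end{equation}

To describe the base, take a special point of $W_\aff$ as origin and write $W_\aff=W'\ltimes Q$. By \cite[VI.2.5]{Bou}, $Q$ is the coroot lattice of a reduced root system, whose affine hyperplanes are those of $\Sigma_\aff$. Let $\varpi_1,\dots,\varpi_l$ be its fundamental weights. Extended by zero on $\ft^\theta$ and on the centre, they are dominant rational weights of $G$. Their orbit sums $b_1,\dots,b_l$ identify $(Q\otimes\CC^\times)/W'$ with $\CC^l$. Thus
\[
\Ab/\Gamma=(\CC^l\times Z)/\boldsymbol\mu,\qquad Z=(A\cap Z_G)^0,
\]
where $\boldsymbol\mu$ is a finite abelian group acting on each $b_i$ by a character.

Consider a $\boldsymbol\mu$-torsor $X'\to X\setminus D$ and an equivariant map $\zeta:X'\to Z$, whose monodromy and order at each $x\in D$ are those of the loop $z^{\bar\lambda_x}s$. Take the functions on $X'$ which transform like $b_i$ and have $z$-order at least $\langle\varpi_i,\lambda_x\rangle$ at each $x$. They are the sections of a line bundle $N_i$ on $X$, with
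\[
\deg N_i=-\sum_{x\in D}\langle\varpi_i,\lambda_x\rangle.
\]
The \emph{Hitchin base} of the piece is the set of characteristics obtained from the spaces $\bigoplus_iH^0(X,N_i)$, for all $(X',\zeta)$. If $G$ is simply-connected, then $Z$ and $\boldsymbol\mu$ are trivial and the base is a single vector space. We call $\lambda$ \emph{ample} if $\deg N_i\ge2g_X+1$ for all $i$.

\begin{prop}\label{base}
The characteristic of every $(G,\theta,s)$-pair of type $\lambda$ lies in the Hitchin base. If $\lambda$ is ample, a dense open subset of each $\bigoplus_iH^0(X,N_i)$ consists of generic points.
\end{prop}
\begin{proof}
By Lemma \ref{cover}, the normalized pullback of $\CC^l\times Z$ to $M$ is an $H$-equivariant $\boldsymbol\mu$-torsor. So a pair determines $X'$, $\zeta$ and the $b_i$. A finite cover of $G$ acts on this torsor with $\zeta$ as a semi-invariant. The monodromy and order at $x$ are therefore those of $z^{\lambda'}s$, which is conjugate to $z^{\bar\lambda_x}s$. For any dominant weight $\chi'$, the operator $z^{-\langle\chi',\lambda_x\rangle}\varphi$ on $V_{\chi'}$ is integral, and so are its eigenvalues. Taking a multiple of $\varpi_i$ for $\chi'$ gives the bound on $b_i$.

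Now let $\lambda$ be ample, so that the $N_i$ are very ample. We can prescribe the values of a section at two points, and this gives condition (1). By generic smoothness, a general section is transverse to the discriminant over $X\setminus D$, and it misses the codimension two locus where two walls meet. Stabilizers in $Q\otimes\CC^\times$ are generated by reflections in walls, so this gives (2).

For (3), consider the map
\[
Q\otimes\CC^\times\longrightarrow\CC^l,\qquad a\longmapsto\big(z^{-\langle\varpi_i,\lambda_x\rangle}b_i(z^{\bar\lambda_x}a)\big)_i,
\]
which is defined over $\OO$. Modulo $z$, its components have highest terms $a^{\varpi_i}$, so they are algebraically independent. The reduction is therefore dominant and generically \'etale. By Hensel's lemma, (3) holds whenever the value of the section at $x$ is general.
\end{proof}

From now on we fix a generic $b$ of type $\lambda$.

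\begin{lemma}\label{dense}
The curve $\tilde X$ is connected, and every $\beta\in\Sigma$ occurs at a wall point. If $v\in W$ and $v\gamma\in\Ab(\bar K)$, then $v$ normalizes $\Ab$, $L$ and $N$. Moreover $Z_G(\gamma)=L$ and $Z_{\check G}(\kappa\gamma)=Z_{\check G}(\kappa\Ab)$.
\end{lemma}
\begin{proof}
On each component of $\tilde X$, the nonconstant function $\beta(\gamma)$ takes the value $1$. By condition (3) this happens away from $D$. So every $s_\beta$ preserves the component, and $\tilde X$ is connected.

We claim that an element $\psi$ of the root lattice with $\psi(\gamma)$ constant is trivial on $A$. If not, $\psi-s_\beta\psi$ restricts on $\fa$ to a nonzero multiple of $d\beta$ for some $\beta$. By equivariance $(\psi-s_\beta\psi)(\gamma)$ is constant, which contradicts condition (1).

Apply the claim to $v^{-1}\psi-\psi$, for $\psi\in\XX^*(T)$. If $v\gamma\in\Ab(\bar K)$, taking all $\psi$ trivial on $A$ gives $vA=A$, and so $v\Ab=\Ab$. Then $v$ preserves $L$ and $\ft^\theta=\fa^\perp$, and hence $N$. If $v\gamma=\gamma$, taking all $\psi$ shows that $v$ fixes $\Ab$ pointwise. The centralizer of $\gamma$ is generated by $T$, root subgroups and Weyl group elements, so it is $L$. The same argument applies to $\check G$.
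\end{proof}

In particular $\gamma$ has trivial stabilizer in $\Gamma$. So the stabilizer of a point over $D$ is generated by a translation of order at most two, which acts trivially on $\bar A$.

\subsection{Existence of pairs}
\begin{thm}\label{surj}
There is a $(G,\theta,s)$-pair of type $\lambda$ with characteristic $b$.
\end{thm}
\begin{proof}
We first choose a local model at every $x\in X$. At $x\in D$ we use Lemma \ref{poles}(1). At an unbranched $x\notin D$ we use $\gamma$. Below a wall point, identify the span of $e,h_\beta,f$ with $\mathfrak{sl}_2$ so that $\theta$ is conjugation by $\diag(1,-1)$. We use $a\exp(y_0+Y)$, where $Y$ is either of
\begin{equation}\label{two}
\begin{pmatrix}0&1\\z&0\end{pmatrix},\qquad\begin{pmatrix}0&z\\1&0\end{pmatrix}.
\end{equation}

The $H$-orbit of $\gamma$ is defined over $K$ and has stabilizer $L^\theta$. By $(*)$ there is a pair $(E_K,\varphi_K)$ over $K$ with characteristic $b$. Again by $(*)$, all such pairs over $K$ or $F_x$ are classified by the first cohomology of
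\[
\Pi=L^\theta/N=\pi_0(T^\theta)\cong\XX_*(T)^{-\theta}/(1-\theta)\XX_*(T),
\]
on which the Galois group acts through $\Gamma$. Here $\mu(-1)$ corresponds to $\mu$. Let $U\subset X\setminus D$ be a dense affine open set over which $\pi$ is unramified and the pair extends. For $x\notin U$, the local model defines a class $\omega_x\in H^1(F_x,\Pi)$. We have an exact sequence
\[
H^1(U,\Pi)\longrightarrow\bigoplus_{x\notin U}H^1(F_x,\Pi)\longrightarrow H^2_c(U,\Pi)=\Pi_\Gamma.
\]
Let $\omega\in\Pi_\Gamma$ be the image of $(\omega_x)$. If $\omega=0$, some pair over $K$ is isomorphic over every $F_x$ to an integral pair or to the chosen model. Gluing then proves the theorem.

Put $\Pi_G=\pi_1(G)^{-\theta}/(1-\theta)\pi_1(G)$. Define a homomorphism $H\to\Pi_G$ by $h\mapsto\tilde h\theta(\tilde h)^{-1}$, where $\tilde h$ is a lift to the universal cover of $G$. On $\Pi$ it is the map induced by $\XX_*(T)\to\pi_1(G)$. The image of $\omega_x$ in $\Pi_G$ is the monodromy at $x$ of the $\Pi_G$-torsor induced by $E_K$. These monodromies add up to zero. By Lemma \ref{lattice}, $\omega$ is therefore a sum of classes of real coroots $\alpha^\vee$. We may assume that these are nonzero in $\Pi$ and lie in distinct $\Gamma$-orbits.

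By Lemma \ref{dense}, each such $\alpha$ occurs at a wall point, necessarily of type (U). There $n=2$, since otherwise $\alpha^\vee=(1-\theta)(\eps_1-\eps_3)^\vee$ would vanish in $\Pi$. The two matrices \eqref{two} are conjugate by $\diag(u,u^{-1})\in H(\bar F)$, whose Galois cocycle is $\alpha^\vee(-1)$. Exchanging them thus adds $\alpha^\vee$ to $\omega$. Doing so once for each $\alpha$ makes $\omega$ vanish.
\end{proof}

\subsection{The fibres}
We mark the torus $\bar A$, in the sense of Appendix \ref{appendix}, as follows. At a wall point $p$ we take
\[
R_p=\ZZ\alpha^\vee\subset\XX_*(\bar A),\qquad\check R_p=\ZZ\sigma_\beta\subset\XX^*(\bar A),
\]
and at the other points we take zero. These are dual markings, since $\langle\sigma_\beta,\alpha^\vee\rangle=2$ and $s_\beta$ acts on $\XX_*(\bar A)$ by $\mu\mapsto\mu-\langle\sigma_\beta,\mu\rangle\alpha^\vee$. We obtain group schemes $J$ and $\check J$ on $X$. Sections of $J$ are equivariant maps $t:\tilde X\to\bar A$ with $\sigma_\beta(t(p))=1$ at wall points. Sections of $\check J$ are equivariant maps $t:\tilde X\to\check A$ with $\alpha^\vee(t(p))=1$. By Proposition \ref{dual},
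\[
\PP=\Bun_J\quad\text{and}\quad\check\PP=\Bun_{\check J}
\]
are dual Beilinson $1$-motives.

Let $\MM_b(G)$ denote the multiplicative $G$-Higgs bundles of type $\lambda$ whose characteristic is the image of $b$. Let $m=(E,\varphi)\in\MM_b(G)$ have generically semisimple Higgs field, so that $\varphi=g\gamma g^{-1}$ over $\bar K$. Let $I_m\subset E(G)$ be the closure of the generic centralizer of $\varphi$. It is a flat, hence smooth, affine group scheme on $X$. Twisting identifies the stratum of $m$ with the smooth stack $\Bun_{I_m}$. Two pairs lie in the same stratum as soon as they are isomorphic on every formal disc.

The rule $i\mapsto g^{-1}igN$ does not depend on $g$. It defines a homomorphism $I_m\to J$ over $K$.

\begin{prop}\label{onto}
This homomorphism extends to a smooth surjection $I_m\to J$ over $X$.
\end{prop}
\begin{proof}
It suffices to show that it preserves $\OO$-points and is surjective on special fibres. At an unbranched $x\notin D$, Lemma \ref{jordan} gives $\varphi=\gamma$, and the map is $L\to\bar A$. At $x\in D$, Lemma \ref{poles}(2) lets us take $g\in L_A(\bar F)$. Then $A\subset I_m\subset L_A$, and the map is the restriction of the natural homomorphism $L_A\to\bar A$.

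At a wall point, Lemma \ref{jordan} gives $\varphi=a\exp(y_0+Y)$, with $Y$ one of the elements in Lemma \ref{rankone}. Let $i\in I_m(\OO)$ and let $t$ be its image. The eigenvalues of $i$ in every representation are units, so $t\in\bar A(\CC[[u]])$. Lift the image of $i$ in the adjoint group of $\fm$ to $\GL_n(\OO)$ or $\SO_{2n}(\OO)$. In the standard representation, $Y$ has exactly two eigenlines with nonzero eigenvalue. The lift acts on them by two units, exchanged by $u\mapsto-u$, and $\sigma_\beta(t)$ is their ratio. Hence $\sigma_\beta(t(0))=1$, that is, $t\in J(\OO)$.

The special fibre of $J$ is $\ker\sigma_\beta\times\exp(\CC uh_\beta)\subset\bar A(\CC[u]/u^2)$. The second factor is covered by the elements $\exp(cY)$, for $c\in\CC$. For the first, put $\alpha'=\theta\alpha$ if $Y=Y_0$, and $\alpha'=\eps_2-\eps_3$ if $Y=Y_1$. The group $\ker\alpha\cap\ker\alpha'\subset T$ commutes with $\varphi$ and with a suitable $g$. In each case
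\[
(\ZZ\alpha+\ZZ\alpha')\cap\XX^*(T)^{-\theta}=\ZZ\sigma_\beta,
\]
so the image of this group in $\bar A$ is $\ker\sigma_\beta$.
\end{proof}

Suppose that $m\in\MM_b(G)$ comes from a $(G,\theta,s)$-pair. Over $\bar K$, the semisimple part of its Higgs field is $H$-conjugate to some $v\gamma\in\Ab$. This has centralizer $L$ by Lemma \ref{dense}. The unipotent part lies in $\exp\fl^{-\theta}=A$, so it is trivial. Thus $I_m$ is defined. Fix such a point $m_0$ and let $\Ss=\Bun_{I_{m_0}}$ be its stratum. Proposition \ref{onto} gives a morphism
\[
\ab:\Ss\longrightarrow\PP.
\]
It is smooth, since $H^1(X,\operatorname{Lie}I_{m_0})\to H^1(X,\operatorname{Lie}J)$ is surjective.

\begin{thm}\label{fibres}
There is a finite set $\Xi\subset H^1(X,J)$ of $2$-torsion classes such that a point $m\in\Ss$ comes from a $(G,\theta,s)$-pair if and only if $\ab(m)\in\Xi$.
\end{thm}
\begin{proof}
Let $\Xi$ be the image of the points that come from pairs, and let $m$ come from the pair $(E,\varphi)$. By Lemma \ref{dense}, the generic fibre of $\mathcal N=\ker(I_m\to J)$ is $H(\bar K)$-conjugate to $N\subset H$. By Proposition \ref{onto}, $\mathcal N$ is flat, so $\mathcal N\subset E(H)$. If $\ab(m')\cong\ab(m)$, then the $I_m$-torsor of isomorphisms from $m$ to $m'$ reduces to $\mathcal N$. Twisting $(E,\varphi)$ by this reduction gives a $(G,\theta,s)$-pair that induces $m'$.

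The $H$-reduction of $m_0$ makes $\theta$ act on $I_{m_0}$. The induced action on $J$ is inversion, as it is on $L/N$. The $H$-reductions of $m_0$ and $m$ give a compatible involution of the torsor of isomorphisms between them. Hence $\ab(m)$ is isomorphic to its inverse. Finally, $H^1(X,J)$ is an extension of a finitely generated group by an abelian variety, so its $2$-torsion is finite.
\end{proof}

\section{Fixed points and duality}\label{duality}
\subsection{The dual fibres}
We need the following local form of the description of regular centralizers by Donagi and Gaitsgory \cite{DG}.

\begin{lemma}\label{regcent}
Let $G_1$ be a connected reductive group with maximal torus $T_1$ and mutually orthogonal positive roots $\alpha_1,\dots,\alpha_r$. Let $Y=\sum_j(e_j+zf_j)$, for the corresponding triples, and $w=\prod_js_{\alpha_j}$. Diagonalizing $Y$ identifies its centralizer in $G_1(\OO)$ with
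\[
\{t\in T_1(\CC[[u]]):t(-u)=wt(u),\ \alpha_j(t(0))=1\text{ for all }j\}.
\]
\end{lemma}
\begin{proof}
An element of $G_1(F)$ is integral if and only if its images in the abelianization and in the adjoint group $\mathrm{PGL}_2^r$ are. In $\mathrm{PGL}_2(F)$ the centralizer is $\CC((u))^\times/F^\times$. The class of $c(u)$ is integral exactly when $c$ has even order. The root sends this class to $c(u)/c(-u)$, whose value at $0$ is $(-1)^{\operatorname{ord}c}$.
\end{proof}

For $x\in D$ we fix an element $\varphi_x\in(G_Ms)(F_x)$ that is conjugate to $\gamma=z^{\bar\lambda_x}\gamma_0$ under the torus $Z_{G_M}(A)$. If $\bar\lambda_x$ is integral we take $\varphi_x=\gamma$. Otherwise the local monodromy is a translation in $\Gamma$, so it is induced by that torus, and $\varphi_x$ exists by $(*)$.

\begin{defn}
The fibre $\check\MM_b$ consists of the $\check G_M$-bundles $\check E$ with a section of $\check E(\check G_M\check s)$ over $X\setminus D$, which is conjugate to $\kappa\gamma$ over $\bar K$ and is $\check G_M(\OO)$-conjugate to $\kappa\varphi_x$ at each $x\in D$.
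\end{defn}

For $s=1$, Lemma \ref{poles}(2) shows that the last condition just says that the type is $\kappa\lambda$. So $\check\MM_b$ is then the Hitchin fibre of multiplicative $\check G_{G/G^\theta}$-Higgs bundles of that type.

\begin{prop}\label{Bside}
The fibre $\check\MM_b$ is nonempty and is a single stratum. Twisting any of its points defines an \'etale morphism from $\check\PP$ onto a union of connected components. For $s=1$ it is an isomorphism $\check\PP\cong\check\MM_b$.
\end{prop}
\begin{proof}
Every element of $\Gamma$ is induced by $G_M$, so the $G_M$-orbit of $\gamma$ is defined over $K$. Its stabilizer is $G_M\cap L=A$, which is connected. By $(*)$, the orbit has a $K$-point, and its $F_x$-points form a single $G_M(F_x)$-orbit. We can therefore glue the $K$-point to any local models. We use $\varphi_x$ at $D$, and $\gamma$ at the other unbranched points. Below a wall point we use $a\exp(y_0+e'+zf')$, where $(e',h_\beta,f')$ is a triple in $\g_M$. Applying $\kappa$ gives a point of $\check\MM_b$.

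By Lemma \ref{jordan}, and Lemma \ref{rankone} for $\mathfrak{sl}_2$, all points of $\check\MM_b$ have these local forms. So $\check\MM_b=\Bun_{\check I}$, where $\check I$ is the closure of the generic centralizer. By Lemma \ref{dense}, that centralizer is a form of $Z_{\check G_M}(\kappa\Ab)$. This group is commutative, has neutral component $\check A$, and equals $\check A$ if $s=1$.

Apply Lemma \ref{regcent} to $Z_{\check G_M}(\kappa a)^0$, whose positive root is $\alpha^\vee|_{\check A}$. It shows that the closure of the generic neutral component is $\check J$. Hence $\check J$ is an open subgroup scheme of $\check I$, and $\check\PP\to\Bun_{\check I}$ is an \'etale homomorphism of Picard stacks. For $s=1$ we have $\check J=\check I$.
\end{proof}

\begin{rmk}
If the $\bar\lambda_x$ are integral, the points of $\check\MM_b$ extend to multiplicative $\check G$-Higgs bundles of type $\kappa\bar\lambda$. This type is bounded by $\kappa\lambda$. Indeed, the vector $\eta$ in the proof of Lemma \ref{poles} lies in $[\fl_A,\fl_A]$, so $\bar\lambda_x$ is an average of Weyl conjugates of $\lambda_x$. For $s\neq1$ it can happen that $\bar\lambda_x$ is not integral. We have not determined the type in $\check G$ in that case.
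\end{rmk}

\subsection{The Fourier--Mukai transform}
Let $\LL$ be the Poincar\'e bundle on $\check\PP\times\PP$, and $\LL_\xi$ its restriction to $\check\PP\times\{\xi\}$. For a coherent sheaf $\mathcal F$ on a connected component of $\check\PP$, we define its transform to $\Ss$ by
\[
\FM_\Ss(\mathcal F)=R\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*\mathcal F\otimes(\mathrm{id}\times\ab)^*\LL\big).
\]

\begin{thm}\label{FM}
Let $\mathcal V=\bigoplus_{\xi\in\Xi}\LL_\xi$, and let $d$ be the dimension of the abelian variety underlying $\check\PP$. For every connected component $\check\PP^c$, the complex $\FM_\Ss(\mathcal V|_{\check\PP^c})[d]$ is a line bundle on the smooth closed substack $\ab^{-1}(\Xi)\subset\Ss$.
\end{thm}
\begin{proof}
Since $\ab$ is flat, $\FM_\Ss$ is the transform from $\check\PP$ to $\PP$ followed by $\ab^*$. By property (F2) of Appendix \ref{appendix}, the first functor sends $\LL_\xi|_{\check\PP^c}$ to a line bundle on the residual gerbe of $-\xi=\xi$, placed in degree $d$. Now pull back and sum over $\Xi$.
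\end{proof}

Theorem \ref{main} follows from Theorems \ref{surj}, \ref{fibres} and \ref{FM}, together with Propositions \ref{GM}, \ref{base} and \ref{Bside}.

\subsection{Multiplicative \texorpdfstring{$(G,\theta)$}{(G,theta)}-Higgs bundles}
For $s=1$, the sheaf $\mathcal V$ is a vector bundle on the whole Hitchin fibre of $\check G_{G/G^\theta}$. It remains to identify the relevant stratum and to compare $\FM_\Ss$ with the usual transform.

\begin{thm}\label{conjthm}
Let $s=1$ and let $b$ be generic.
\begin{enumerate}
\item One stratum $\Ss$ contains a dense subset of the $(G,\theta)$-Higgs bundles in $\MM_b(G)$. If the restricted root system is reduced, $\Ss$ consists of all pairs in $\MM_b(G)$ with generically semisimple Higgs field, so it contains all of them.
\item Suppose that the restricted root system is reduced and that $\theta$ is quasisplit. Then $\Ss=\MM_b(G)$. All its points are simple, and all the fixed points of $\iota_-$ in it are $(G,\theta)$-Higgs bundles. After choosing base points, $\MM_b(G)$ and $\MM_{\kappa b}(\check G)$ are dual Beilinson $1$-motives. Their Fourier--Mukai equivalence satisfies
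\[
\FM\circ j_*=\FM_\Ss,
\]
where $j:\check\MM_b\to\MM_{\kappa b}(\check G)$ is extension of the structure group.
\end{enumerate}
In case \textup{(2)}, therefore, the equivalence carries a vector bundle on the fibre of $\check G_{G/G^\theta}$ to a shifted sheaf whose support is exactly the set of $(G,\theta)$-Higgs bundles in $\MM_b(G)$.
\end{thm}
\begin{proof}
(1) Here $L=L_A$. By Lemmas \ref{jordan} and \ref{poles}(2), a generically semisimple Higgs field is locally conjugate to $\gamma$ away from the wall points. At a wall point Lemma \ref{rankone} applies. The form $Y_1$ occurs only if the restricted root system is nonreduced. Let $\Ss$ be the stratum with form $Y_1$ wherever this is possible.

Consider a $(G,\theta)$-Higgs bundle with form $Y_0$ at a point of type (U) with $n\ge3$. By Lemma \ref{jordan} for $H$, it is given there by some $Y\in\fm^{-\theta}(\OO)$. This is a vector $v\in\OO^{n-1}$ and a covector $v^*$ with $v^*(v)=z$. The form is $Y_1$ exactly when $v(0)$ and $v^*(0)$ are both nonzero. By symmetry we may assume that $v(0)=0$, and then $v^*(0)\ne0$. Choose a primitive $v'\in\ker v^*$. The unipotent element $1+cz^{-1}v'\otimes v^*$ of $H(F[c])$ sends $(v,v^*)$ to $(v+cv',v^*)$. Regluing by these elements, at all such points, gives a family of $(G,\theta)$-Higgs bundles over the affine line. It is the given one for $c=0$ and lies in $\Ss$ for $c\neq0$.

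(2) Now $L=T$, so all Higgs fields in the fibre are generically semisimple and $\Ss=\MM_b(G)$. At a wall point $\fm$ is $\mathfrak{sl}_2$ or $\mathfrak{so}_4$. Mark $T$ by $\ZZ\alpha^\vee+\ZZ\theta\alpha^\vee$. The dual marking is $\ZZ\alpha+\ZZ\theta\alpha$. By Lemma \ref{regcent}, $I_m=J_T$, so $\MM_b(G)=\PP_T$. The same argument gives $\MM_{\kappa b}(\check G)=\PP_{\check T}$, with a base point coming from $\check\MM_b$. These stacks are dual by Proposition \ref{dual}. The maps $\ab$ and $j$ are induced by the dual morphisms $T\to\bar A$ and $\check A\to\check T$. The formula is then property (F1) of Appendix \ref{appendix}.

An automorphism of $m$ is a global section of $J_T$, and hence a constant element of $T$. Every root occurs at a wall point, so this element is central. Thus $m$ is simple.

Finally, let $m$ be fixed by $\iota_-$. As in \cite[\S4]{GGP}, there is a $\theta$-twisted automorphism $\psi$ of $E$ that inverts $\varphi$, and $\psi^2$ is central. At a general point of $\tilde X$ take a frame in which $\varphi=\gamma$. There $\psi=t\theta$, with $t\in T$ well defined modulo $A$, and $t\theta(t)=\psi^2$. The map $t\mapsto t\theta(t)$ is finite on $T/A$, so the class of $t$ is constant. Since $-\theta$ permutes the simple roots, the anti-invariant subgroup of $T/Z_G$ is connected. Hence $t\in Z_GA$. After multiplying $\psi$ by a central element, we have $t\in A\subset M$. As $M$ is closed, the frames in which $\psi=\theta$ form an $H$-bundle on all of $X$. In these frames $\varphi$ takes values in $M$.
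\end{proof}

Changing the base points in (2) only tensors the two dual sheaves by line bundles, so the statement about supports does not depend on them.

\begin{ej}
Let $G=\GL_{2n}$ and $H=\mathrm{Sp}_{2n}$. Then $L=\GL_2^n$, $N=\SL_2^n$ and $\check G_M=\GL_n$. The spectral curve of $G$ is twice a smooth curve of degree $n$ over $X$. The stratum $\Ss$ is the stack of rank two bundles on this smooth curve, and $\ab$ is the determinant, up to translation.
\end{ej}

\begin{rmk}\label{F4}
The group $F_4$ is isomorphic to its Langlands dual, but the conjecture fails for it if the two moduli stacks are identified through such an isomorphism. Take $H=\mathrm{Spin}_9$. Then $A$ has rank one and centralizer of type $B_3$. The maximal torus of $\check G_{G/G^\theta}$ has rank one and centralizer of the dual type $C_3$. So no nonzero cocharacter of the first torus is conjugate to one of the second. There are $(G,\theta)$-Higgs bundles of nonzero type, for example any nonconstant rational map $X\dashrightarrow A$ on the trivial bundle. There is no $\check G_{G/G^\theta}$-Higgs bundle of the same type. This agrees with \cite{Ga}, where the partner of $F_4$ is twisted $E_6$.
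\end{rmk}

\appendix
\section{Duality for marked tori}\label{appendix}
A \emph{Beilinson $1$-motive} over $\CC$ is a Picard stack isomorphic to a product of a finitely generated abelian group, an abelian variety and the classifying stack of a diagonalizable group. Its dual $\PP^\vee$ is the stack of multiplicative line bundles on it. The Poincar\'e bundle defines the Fourier--Mukai transform, with the following properties; see the appendices of \cite{CZ} and \cite[\S2]{HLM}.
\begin{itemize}
\item[(F1)] It is an equivalence. It exchanges pushforward along a homomorphism with pullback along the dual homomorphism.
\item[(F2)] For $\xi\in\PP$, it sends the restriction of $\LL_\xi$ to a component of $\PP^\vee$ to a line bundle on the residual gerbe of $-\xi$. This line bundle sits in degree equal to the dimension of the abelian variety.
\end{itemize}

Let $\pi:\tilde X\to X$ be a connected $\Gamma$-cover in which the stabilizer of each point $p$ is generated by an element $w_p$ with $w_p^2=1$. A \emph{marked torus} is a torus $C$ with an action of $\Gamma$, together with a $\Gamma$-equivariant family of lattices
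\[
(1-w_p)\Lambda\subset R_p\subset\Lambda^{-w_p},\qquad\Lambda=\XX_*(C).
\]
Let $\check R_p\subset\XX^*(C)^{-w_p}_{\mathbb Q}$ be twice the dual lattice of $R_p$. For anti-invariant $\chi$ we have $\langle\chi,(1-w_p)\mu\rangle=2\langle\chi,\mu\rangle$. It follows that the $\check R_p$ mark the dual torus $\check C$. Morphisms of marked tori are equivariant homomorphisms that preserve the markings.

Let $J_C$ be the open subgroup scheme of $(\pi_*C)^\Gamma$ whose sections $t$ satisfy $\chi(t(p))=1$ for all $\chi\in\check R_p$. It is smooth and affine. A $J_C$-torsor is an equivariant $C$-torsor on $\tilde X$, with $\Gamma$-compatible reductions of the fibres at the points $p$ to $\ker\check R_p$, consisting of points fixed by $w_p$. Put $\PP_C=\Bun_{J_C}$.

For maximal tori and cameral covers with simple ramification, the next result is due to Donagi and Pantev \cite{DP} and Chen and Zhu \cite{CZ}; see also \cite{HLM}. We follow the Abel--Jacobi construction of \cite{CZ}.

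\begin{prop}\label{dual}
The stack $\PP_C$ is a Beilinson $1$-motive. There is an isomorphism $\PP_C^\vee\cong\PP_{\check C}$, functorial in the marked torus $C$.
\end{prop}
\begin{proof}
Let $\tilde K=\CC(\tilde X)$. By $(*)$, the groupoid $\PP_C(\CC)$ is presented by the complex
\[
C(\tilde K)^\Gamma\longrightarrow\Div_C:=\bigoplus_{x\in X}J_C(F_x)/J_C(\OO_x).
\]
The module $C(\tilde K)=\Lambda\otimes\tilde K^\times$ and its local analogues are cohomologically trivial, because the Brauer groups involved vanish \cite[Chapters IX--X]{Se2}. So the norm maps onto their invariants are surjective. Norms of integral elements lie in $J_C(\OO_x)$. At a ramified point, $\Nm(u^\mu)=u^{\mu+w_p\mu}(-1)^{w_p\mu}$, and this lies in $J_C(\OO_x)$ if and only if $\mu\in R_p$. Therefore the norm gives
\begin{equation}\label{div}
\Div_C\cong\Big(\bigoplus_{p\in\tilde X}\Lambda/R_p\Big)_\Gamma.
\end{equation}
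In particular $\Nm:\Bun_C(\tilde X)\to\PP_C$ is surjective. It is smooth, being surjective on tangent spaces. Automorphism groups in $\PP_C$ are closed subgroups of $C$, so $\PP_C$ is a Beilinson $1$-motive.

Let $\ell\in\PP_C^\vee$. Pull it back along $\tilde X\times\Lambda\to\PP_C$, $(p,\mu)\mapsto\Nm(\OO(p)^\mu)$. The result is additive in $\mu$ and $\Gamma$-invariant, so it is an equivariant $\check C$-torsor on $\tilde X$. Its fibre at $p$ is the set of multiplicative trivializations of $\ell$ over $\{p\}\times\Lambda$. By \eqref{div}, we can single out those that factor through $\Lambda/R_p$. They form a reduction to $\ker R_p$, and $w_p$ fixes them. This defines a homomorphism $\mathfrak D_C:\PP_C^\vee\to\PP_{\check C}$, functorial in $C$. For the induced torus $\mathrm{Map}(\Gamma,C)$, which has a unique marking, it is the classical isomorphism $\Bun_C(\tilde X)^\vee\cong\Bun_{\check C}(\tilde X)$.

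The inclusion $C\to\mathrm{Map}(\Gamma,C)$ is dual to the morphism inducing $\Nm:\Bun_{\check C}(\tilde X)\to\PP_{\check C}$. The latter is surjective, so $\mathfrak D_C$ is essentially surjective by functoriality.

For full faithfulness we compare trivializations. By the classical duality, a section of the $\check C$-torsor underlying $\mathfrak D_C(\ell)$ is a multiplicative trivialization of $\Nm^*\ell$. It is a section of the $J_{\check C}$-torsor exactly when its value on a divisor depends only on the class of the divisor in \eqref{div}. Every element of $C(\tilde K)^\Gamma$ is a norm, so this says that the trivialization descends to $\PP_C(\CC)$. Since $\Nm$ is smooth and surjective, its fibre product with itself is reduced, and descent can be checked on $\CC$-points. Hence trivializations of $\ell$ and of $\mathfrak D_C(\ell)$ correspond bijectively.

Thus $\mathfrak D_C$ is a homomorphism of Beilinson $1$-motives which is an equivalence on $\CC$-points, and so it is an isomorphism.
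\end{proof}

\end{document}
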